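\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\begin{document}
\pagestyle{plain}
\title{Multiplicity-free Schubert products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The main result}
Consider the Grassmannian $Gr(\ell,{\mathbb C}^{\ell+k})$. It has one
Schubert class $\sigma_\lambda$ for each partition
$\lambda=(\lambda_1\geq\cdots\geq\lambda_\ell\geq 0)$ whose diagram fits in
the rectangle $\ell\times k$. The structure constants are the
Littlewood-Richardson coefficients:
\[
\sigma_\lambda\cdot\sigma_\mu
=\sum_{\nu\subseteq\ell\times k}c_{\lambda,\mu}^{\nu}\,\sigma_\nu .
\]
The product is {\bf multiplicity-free} when no coefficient exceeds $1$.
Answering a question of W.~Fulton, H.~Thomas and A.~Yong \cite{TY} determined
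when this happens. We give a short proof of their theorem from textbook facts.
It involves no induction and assumes no earlier classification.

Put $\mu^\vee=(k-\mu_\ell,\ldots,k-\mu_1)$, and write $\kappa=\mu^\vee$
throughout. The boxes of $\ell\times k$ outside $\kappa$ form
${\rm rotate}(\mu)$, a copy of $\mu$ turned through $180$ degrees. The product
vanishes unless $\lambda\subseteq\kappa$, in which case
${\mathfrak R}=(\lambda,\mu,\ell\times k)$ is a {\bf Richardson quadruple}.
We call ${\mathfrak R}$ multiplicity-free if $\sigma_\lambda\cdot\sigma_\mu$
is. A row or column of $\ell\times k$ is {\bf full} if it has no box of
$\kappa/\lambda$, and ${\mathfrak R}$ is {\bf basic} if none is full. Deleting
the full rows and columns produces the {\bf basic demolition} of
${\mathfrak R}$.

The {\bf part sizes} of a partition are its distinct nonzero parts. A
{\bf rectangle} has one part size and a {\bf fat hook} has two. The border of
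a partition in $\ell\times k$ is a lattice path joining the southwest and
northeast corners of $\ell\times k$. Its maximal straight pieces are
{\bf segments}, and the least length of a segment is the {\bf shortness} of
the partition.

\begin{Theorem}[Thomas--Yong]\label{thm:main}
Passing to the basic demolition does not change whether a Richardson quadruple
is multiplicity-free. A basic quadruple $(\lambda,\mu,\ell\times k)$ is
multiplicity-free exactly when, after possibly interchanging $\lambda$ and
$\mu$, one of the following holds:
\begin{itemize}
\item[(0)] $\mu$ is empty;
\item[(I)] $\mu$ is a rectangle of shortness $1$;
\item[(II)] $\mu$ is a rectangle of shortness $2$ and $\lambda$ is a fat hook;
\item[(III)] $\mu$ is a rectangle and $\lambda$ is a fat hook of shortness $1$;
\item[(IV)] $\mu$ and $\lambda$ are rectangles.
\end{itemize}
\end{Theorem}

The trivial case (0) is tacit in \cite{TY} and is listed in \cite{DTK}.

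Two observations drive the proof. First, if $\mu$ is a rectangle, then
$c_{\lambda,\mu}^\nu$ is bounded by an intersection number on the smaller
Grassmannian \emph{whose own rectangle is $\mu$}. In cases (I)--(IV) this
number is visibly $0$ or $1$. Second, in all the remaining cases we can
conjugate so that the smallest part sizes of $\lambda$ and $\mu$ sum to less
than $k$. An explicit choice of three, four or six parts from each of
$\lambda$ and $\kappa$ then exhibits multiplicity.

\subsection{Related work}
The proof in \cite{TY} obtains multiplicity-freeness from J.~Stembridge's
classification for $GL(\ell)$ \cite{JRS}. It obtains multiplicity by an
induction that ends in several infinite families of tableaux. D.~Dou, R.~Tang
and R.~King \cite{DTK} avoid Stembridge's theorem through a case analysis of
hives.

The closest proof to ours is C.~Gutschwager's \cite{Gut1}. The plan of
reducing multiplicity to three small shapes is his, as are the shapes
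themselves (up to rotation). So is Lemma~\ref{lem:add}
\cite[Lemma~3.1]{Gut2}, which extends inequalities of \cite{JRS} and the
semigroup property discussed in \cite{Zel}. In \cite{Gut1} the reduction is
written out for disconnected shapes, the connected ones being left to the
reader, and multiplicity-freeness is deduced from \cite{JRS}. A reduction to
the first of the three shapes, similar in spirit to Section~\ref{sec:one},
appears in \cite[Lemma~3.6]{Gut3}.

Lemma~\ref{lem:blocks} is a form of the familiar bound on a tensor product
multiplicity by a branching multiplicity for a Levi subgroup. For the link
between these two multiplicity-freeness problems, see \cite{JRS2,Kob}.

What we add is the orientation of Lemma~\ref{lem:orient}, which makes all
three reductions explicit without any cases on connectedness, and the use of
Lemma~\ref{lem:blocks} to settle (I)--(IV) together. Both directions thereby
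come from the single inequality of Lemma~\ref{lem:add}. Stembridge's
classification becomes a corollary: twist by determinants so that
$\lambda_\ell=\mu_\ell=0$, and take $k>\lambda_1+\mu_1$.

\section{Demolitions}

\subsection{The Littlewood-Richardson rule}
The only results we assume are the following; see \cite{Fulton}.

The number $c_{\lambda,\mu}^\nu$ is the coefficient of the Schur function
$s_\nu$ in $s_\lambda s_\mu$, and of $s_\mu$ in $s_{\nu/\lambda}$. It counts
{\bf LR fillings}. These are the semistandard tableaux of shape $\nu/\lambda$
and content $\mu$ in which, reading the rows right to left and from the top
down, the entries $j+1$ never outnumber the entries $j$. Conjugating all three
partitions leaves it unchanged. Hence {\bf conjugating} a quadruple, to
$(\lambda',\mu',k\times\ell)$, preserves multiplicity-freeness. It plainly
also preserves basicness, shortness and the number of part sizes.

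For $Gr(h,{\mathbb C}^{h+g})$, the map $s_\alpha\mapsto\sigma_\alpha$ is a
ring homomorphism, where $\sigma_\alpha=0$ if
$\alpha\not\subseteq h\times g$. Let $\int_{h\times g}$ extract the
coefficient of $\sigma_{(g^h)}$. For
$\alpha,\beta,\gamma\subseteq h\times g$, with $\vee$ taken in that rectangle,
\begin{equation}\label{eq:dual}
\int_{h\times g}\sigma_\alpha\sigma_\beta=
\begin{cases}1&\text{if }\alpha=\beta^\vee,\\ 0&\text{otherwise,}\end{cases}
\qquad\text{and hence}\qquad
\int_{h\times g}\sigma_\alpha\sigma_\beta\sigma_\gamma
=c_{\alpha,\beta}^{\gamma^\vee}.
\end{equation}

Finally, for partitions with at most $\ell$ rows, $c_{\lambda,\mu}^\nu$ is the
multiplicity of the irreducible $GL(\ell)$-module $V^\nu$ in
$V^\lambda\otimes V^\mu$. Up to a power of the determinant, the dual of
$V^\alpha$ is $V^{\alpha^*}$, where
$\alpha^*=(\alpha_1-\alpha_\ell,\ldots,\alpha_1-\alpha_2,0)$.

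Write $\lambda+\alpha$ for the termwise sum, and $\lambda\cup\alpha$ for the
partition obtained by merging the two lists of parts.

\begin{Lemma}\label{lem:add}
If $c_{\alpha,\beta}^{\gamma}>0$, then
$c_{\lambda+\alpha,\,\mu+\beta}^{\nu+\gamma}\geq c_{\lambda,\mu}^{\nu}$ and
$c_{\lambda\cup\alpha,\,\mu\cup\beta}^{\nu\cup\gamma}\geq c_{\lambda,\mu}^{\nu}$.
\end{Lemma}

\begin{proof}
Record a filling with weakly increasing rows by the numbers $x_{ij}\geq0$ of
entries $j$ in row $i$. It is an LR filling of $\nu/\lambda$ with content
$\mu$ exactly when, for all $i,j\geq1$,
\begin{gather*}
\lambda_i+\sum_t x_{it}=\nu_i,\qquad \sum_t x_{tj}=\mu_j,\\
\lambda_{i+1}+\sum_{t\leq j}x_{i+1,t}\leq\lambda_i+\sum_{t<j}x_{it},\qquad
\sum_{t\leq i}x_{t,j+1}\leq\sum_{t<i}x_{tj}.
\end{gather*}
The two inequalities express column strictness and the reading condition. All
four conditions are linear and homogeneous in $(\lambda,\mu,\nu,x)$. So adding
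one fixed solution for $(\alpha,\beta,\gamma)$ is an injection that proves the
first claim. The second is its conjugate, since
$(\lambda\cup\alpha)'=\lambda'+\alpha'$.
\end{proof}

\subsection{Basic demolitions}\label{sec:basic}
For a skew shape $D$, let $M(D)$ be the largest coefficient in the Schur
expansion of $s_D$. By (\ref{eq:dual}),
\[
c_{\lambda,\mu}^\nu
=\int_{\ell\times k}\sigma_\lambda\sigma_\mu\sigma_{\nu^\vee}
=c_{\lambda,\nu^\vee}^{\kappa}.
\]
Every $s_\rho$ occurring in $s_{\kappa/\lambda}$ has $\rho\subseteq\kappa$, so
$\rho$ is some $\nu^\vee$. Therefore the largest coefficient of
$\sigma_\lambda\cdot\sigma_\mu$ is $M(\kappa/\lambda)$.

Deleting rows and columns that miss $\kappa/\lambda$ has no effect on its
semistandard fillings, and so none on $s_{\kappa/\lambda}$. This proves the
first assertion of Theorem~\ref{thm:main}.

From now on ${\mathfrak R}$ is basic. Then
\begin{equation}\label{eq:basic}
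\kappa_1=k,\qquad \lambda_\ell=0,\qquad
\lambda_t<\kappa_t\ \ (t\leq\ell),\qquad
\lambda_t\leq\kappa_{t+1}\ \ (t<\ell).
\end{equation}
Indeed, a failure would make column $k$, column $1$, row $t$ or column
$\lambda_t$ full, respectively.

\subsection{Cutting along blocks}
A {\bf block} of $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ is a maximal run of
rows of equal length, the length zero included. The blocks thus correspond to
the vertical segments of $\lambda$. Let there be $m$ of them, and let
$\nu\supseteq\lambda$ have at most $\ell$ rows. As $i$ runs through the $t$th
block, the differences $\nu_i-\lambda_i$ form a partition $\pi^t$.

\begin{Lemma}\label{lem:blocks}
We have
\[
c_{\lambda,(g^h)}^\nu\leq\int_{h\times g}\sigma_{\pi^1}\cdots\sigma_{\pi^m},
\]
with equality if no column of $\nu/\lambda$ has boxes in two different blocks.
\end{Lemma}

\begin{proof}
Under the last hypothesis $s_{\nu/\lambda}=s_{\pi^1}\cdots s_{\pi^m}$, and we
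compare coefficients of $s_{(g^h)}$. In general, add $N\lambda$ to both
$\lambda$ and $\nu$. This changes neither the blocks nor the $\pi^t$, and for
large $N$ it slides the pieces into disjoint sets of columns. Since
$c_{N\lambda,\emptyset}^{N\lambda}=1$, Lemma~\ref{lem:add} shows that the
coefficient does not decrease.
\end{proof}

\subsection{Demolition to a seed}
The three {\bf seeds} are the skew shapes
\begin{gather*}
D_1=(3,2,1)/(2,1,0),\qquad D_2=(4,4,2,2)/(3,2,1,0),\\
D_3=(6,6,6,3,3,3)/(4,4,2,2,0,0).
\end{gather*}
Each has $M\geq2$. For the first, $s_{D_1}=s_{(1)}^3$, so
$c_{(2,1),(2,1)}^{(3,2,1)}=2$. The other two are the shapes $\kappa/\lambda$
of the quadruples $((3,2,1),(2,2),4\times4)$ and
$((4,4,2,2),(3,3,3),6\times6)$. For these, the equality case of
Lemma~\ref{lem:blocks} gives
\[
c_{(3,2,1),(2,2)}^{(4,3,2,1)}=\int_{2\times2}\sigma_{(1)}^4=2,\qquad
c_{(4,4,2,2),(3,3,3)}^{(6,5,4,3,2,1)}=\int_{3\times3}\sigma_{(2,1)}^3
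=c_{(2,1),(2,1)}^{(3,2,1)}=2.
\]

We shall reach a seed by discarding rows once and then columns once.

\begin{Lemma}\label{lem:seed}
Let $\delta/\gamma$ be a seed. Suppose that
$\lambda=\alpha\cup\overline\lambda$ and $\kappa=\beta\cup\overline\kappa$,
where
\begin{itemize}
\item[(a)] $\overline\lambda\subseteq\overline\kappa$; and
\item[(b)] $\alpha-\gamma$ and $\beta-\delta$ are partitions, and
$\alpha-\gamma\subseteq\beta-\delta$.
\end{itemize}
Then ${\mathfrak R}$ is not multiplicity-free.
\end{Lemma}

\begin{proof}
Every skew shape, even an empty one, has an LR filling of some content. Apply
the second inequality of Lemma~\ref{lem:add} with a filling of
$\overline\kappa/\overline\lambda$, and the first with a filling of
$(\beta-\delta)/(\alpha-\gamma)$. They give
$M(\kappa/\lambda)\geq M(\beta/\alpha)\geq M(\delta/\gamma)\geq2$.
\end{proof}

\subsection{The complementary cases, and their orientation}
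Suppose that none of (0)--(IV) holds, for either order of $\lambda$ and $\mu$.
Then, after possibly interchanging the two, we are in one of these cases
(labeled as in \cite{TY}):
\begin{itemize}
\item[(I$'$)] each of $\lambda$ and $\mu$ has two or more part sizes;
\item[(II$'$)] $\mu$ is a rectangle of shortness $\geq2$, and $\lambda$ has
three or more part sizes;
\item[(III$'$)] $\mu$ is a rectangle of shortness $\geq3$, and $\lambda$ is a
fat hook of shortness $\geq2$.
\end{itemize}
Each case is preserved by conjugation. Let $a$ and $b$ be the largest and
smallest part sizes of $\lambda$, and let $y$ be the largest part of $\kappa$
that is less than $k$.

\begin{Lemma}\label{lem:orient}
In cases {\rm (I$'$)--(III$'$)}, either ${\mathfrak R}$ or its conjugate
satisfies $b<y$.
\end{Lemma}

\begin{proof}
The inequality $b<y$ says that the smallest part sizes of $\lambda$ and $\mu$,
namely $b$ and $k-y$, sum to less than the width $k$. If it fails, a row
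meeting both $\lambda$ and ${\rm rotate}(\mu)$ would be full. So there is no
such row, and $\lambda_1'+\mu_1'\leq\ell$. Since $\lambda'$ has a part size
smaller than $\lambda_1'$, the smallest part sizes of $\lambda'$ and $\mu'$
sum to less than $\ell$.
\end{proof}

\section{Proof of the main result}

In the first two subsections we assume $b<y$, as Lemma~\ref{lem:orient}
permits, and name partitions $\alpha$ and $\beta$ that satisfy the hypotheses
of Lemma~\ref{lem:seed}.

\subsection{Proof of multiplicity in case (I$'$)}\label{sec:one}
The sets
\[
I=\{i: a>\lambda_i>0\},\qquad J=\{j: k>\kappa_j>\kappa_\ell\}
\]
are nonempty subsets of $\{2,\ldots,\ell-1\}$. Choose $i\in I$ and $j\in J$
with $|i-j|$ minimal. We claim that
\begin{equation}\label{eq:swap}
\lambda_i<\kappa_j\qquad\text{and}\qquad\lambda_j\leq\kappa_i .
\end{equation}
If $i=j$, this is contained in (\ref{eq:basic}). If $i<j$, minimality gives
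$i+1\notin I$ and $j-1\notin J$, so $\lambda_{i+1}=0$ and $\kappa_{j-1}=k$.
Hence $\lambda_i=b<y=\kappa_j$ and $\lambda_j=0$. If $i>j$, minimality gives
$j+1\notin J$, so $\kappa_{j+1}=\kappa_\ell$. Then (\ref{eq:basic}) yields
$\lambda_i<\kappa_i\leq\kappa_j$ and
$\lambda_j\leq\kappa_{j+1}=\kappa_\ell\leq\kappa_i$. This proves the claim.

Now take the seed $D_1$, with
\[
\alpha=(\lambda_1,\lambda_i,\lambda_\ell),\qquad
\beta=(\kappa_1,\kappa_j,\kappa_\ell).
\]
Both are strictly decreasing, and each entry of $\alpha$ is less than the
corresponding entry of $\beta$. This gives (b). For (a), match $\lambda_t$
with $\kappa_t$ for $t\notin\{1,i,j,\ell\}$, and match $\lambda_j$ with
$\kappa_i$ if $i\neq j$. This is a bijection from the parts of
$\overline\lambda$ to those of $\overline\kappa$. By (\ref{eq:basic}) and
(\ref{eq:swap}) it sends each part to one at least as large, so
$\overline\lambda\subseteq\overline\kappa$.

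\subsection{Proof of multiplicity in cases (II$'$) and (III$'$)}
Put $r=2$ in case (II$'$) and $r=3$ in case (III$'$), and take the seed
$D_r=\delta/\gamma$. If $\mu$ has $h$ rows, then $\kappa=(k^{\ell-h},y^h)$.
The segments of $\mu$ have lengths $\ell-h$, $k-y$, $h$ and $y$, all at least
$r$. Choose
\[
\beta=(k^r,y^r),\qquad
\alpha=\begin{cases}(a,d,b,0)&\text{in case (II$'$)},\\
(a,a,b,b,0,0)&\text{in case (III$'$)},\end{cases}
\]
where $d$ is any part of $\lambda$ with $a>d>b$. In case (III$'$) these parts
are available because each block of $\lambda$ has at least two rows.

For (a), note that
$\overline\kappa=(\kappa_{r+1},\ldots,\kappa_{\ell-r})$, while $\alpha$ uses
up the first $r-1$ parts of $\lambda$. Thus, by (\ref{eq:basic}),
\[
\overline\lambda_t\leq\lambda_{t+r-1}\leq\kappa_{t+r}=\overline\kappa_t
\qquad(1\leq t\leq\ell-2r).
\]

For (b), the sequence $\beta-\delta=((k-2r)^r,(y-r)^r)$ is a partition because
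$k-y\geq r$ and $y\geq r$. The sequence $\alpha-\gamma$ is
\[
(a-3,\,d-2,\,b-1,\,0)\qquad\text{or}\qquad(a-4,\,a-4,\,b-2,\,b-2,\,0,\,0).
\]
The first is a partition because $a>d>b>0$. The second is one because in case
(III$'$) the horizontal segments of $\lambda$, of lengths $b$, $a-b$ and
$k-a$, have length at least $2$. Since $\beta-\delta$ is constant on each
half, containment need only be checked in positions $1$ and $r+1$. In
position $1$ it reads $k-a\geq r-1$, which holds by (\ref{eq:basic}) if $r=2$
and by the shortness of $\lambda$ if $r=3$. In position $r+1$ it reads $b<y$.

\begin{Example}
The quadruple $((8^2,3^5),(7^5),12\times11)$, considered in \cite{TY}, is in
case (III$'$). Here $\kappa=(11^7,4^5)$ and $b=3<4=y$. Discarding the rows of
$(11^4,4^2)/(3^3,0^3)$ leaves $(11^3,4^3)/(8,8,3,3,0,0)$. Discarding the
columns of $(5^3,1^3)/(4,4,1,1,0,0)$ then leaves $D_3$.
\end{Example}

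\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
Case (0) is trivial, so it remains to prove multiplicity-freeness in
(I)--(IV). Write $\mu=(g^h)$. In (I)--(III), conjugate if necessary so that a
segment realizing the stated shortness is vertical. Since $\lambda_\ell=0$,
the number $m$ of blocks of $\lambda$ is one more than its number of part
sizes. The four cases therefore give:
\begin{itemize}
\item[(I)] $h=1$ or $h=\ell-1$;
\item[(II)] $m=3$, and $h=2$ or $h=\ell-2$;
\item[(III)] $m=3$, and some block is a single row;
\item[(IV)] $m=2$.
\end{itemize}
We show that each of these conditions makes the whole $GL(\ell)$-module
$V^\lambda\otimes V^\mu$ multiplicity-free. Dualizing preserves that property.
It replaces $\mu$ by $\mu^*=(g^{\ell-h})$, and $\lambda$ by $\lambda^*$, which
has the same block sizes in reverse order. So we may assume $h=1$ in (I) and
$h=2$ in (II).

By Lemma~\ref{lem:blocks}, it suffices to show that
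$\int_{h\times g}\sigma_{\pi^1}\cdots\sigma_{\pi^m}\leq1$. We may suppose that
every $\pi^t$ fits in $h\times g$, since otherwise the integral is zero.

In (I) the integral is over a projective space. The Schubert classes there are
the powers of the hyperplane class, so it is $0$ or $1$. In (IV) it is $0$ or
$1$ by (\ref{eq:dual}).

In (II) and (III), by (\ref{eq:dual}), the integral counts LR fillings of
$(\pi^3)^\vee/\pi^1$ with content $\pi^2$, and we may number the three
partitions as we like. In (III), let $\pi^2$ come from the one-row block; then
every entry is $1$. In (II), the shape has at most two rows; the first row
contains only $1$'s, and the content then determines the second. Either way
there is at most one filling.
\qed

\end{document}
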